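\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{On primitive lattice points in translated convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $V(X,R)$ be the mean square of the error term for primitive lattice points in a smooth convex domain of size $R$, translated over a square of size $X\ge R$. We obtain an asymptotic formula for $V(X,R)$ when $R\le X^{1/2-\ve}$, and the bound $V(X,R)\gg R\log R$ for all large $R\le X$. We also prove that the bound $V(X,R)\ll R^{1+\ve}$ in the whole range is equivalent to the Riemann Hypothesis.

\section{Introduction}

Let $\cD\subset\mathbb R^2$ be a compact convex set of area $|\cD|$, with the origin in its interior, whose boundary is $C^\infty$ and has positive curvature everywhere. For $x\in\mathbb R^2$ and $R\ge2$ put
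$$E(x;R):=\#\{(m,n)\in\Z^2\cap(x+R\cD):\gcd(m,n)=1\}-\frac6{\pi^2}|\cD|R^2 .$$
The primitive lattice point problem asks for the size of $E(0;R)$. Under the Riemann Hypothesis (RH), Huxley and Nowak \cite{HN} obtained the bound $R^{5/6+\ve}$ and Baker \cite{Ba} obtained $R^{10/13+\ve}$. For the disc, Wu \cite{Wu} obtained $R^{221/304+\ve}$ under the same hypothesis. The expected bound is
\begin{equation}\label{conj}
E(0;R)\ll R^{1/2+\ve}.
\end{equation}

Without the coprimality condition, Kendall \cite{Ke} showed that the mean square of the error term over all translations is $O(R)$. That error term is periodic in $x$. The function $E(x;R)$ is not, and its mean square
$$V(X,R):=\frac1{4X^2}\int_{[-X,X]^2}E(x;R)^2\,dx$$
depends on the size of the region of translations. Sugita and Takanobu \cite{ST} studied the corresponding problem for square windows, where the fluctuations have order $R$. For the disc, Ji \cite{Ji} recently proved that the spatial variance is asymptotic to a constant multiple of $R\log R$, and established a central limit theorem. The order of magnitude $R\log R$ is thus due to Ji.

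We consider how large $R$ may be in terms of $X$. For squarefree integers in intervals of length $H$ this question goes back to Hall \cite{Ha}. Gorodetsky, Matom\"aki, Radziwi\l\l{} and Rodgers \cite{GMRR} proved Hall's asymptotic formula for $H\le X^{6/11-\ve}$. They also showed that an essentially sharp upper bound in the full range is equivalent to RH. Our first result is unconditional.

{\bf Theorem 1.} For $2\le R\le X$ we have
$$V(X,R)=C_\cD R\log R+O\left(R(\log R)^{2/3}+R^3X^{\ve-1}\right),$$
where
$$C_\cD:=\frac{\mathfrak S}{2\pi^2}\sum_{a\in\Z^2\setminus\{0\}}\frac{r(a)}{|a|^3},\qquad
\mathfrak S:=\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big),$$
and $r(a)$ is the radius of curvature of $\partial\cD$ at the point with outer normal $a/|a|$.

{\bf Corollary 1.} If $R\to\infty$ and $R\le X^{1/2-\ve}$, then $V(X,R)\sim C_\cD R\log R$.

For larger $R$ the zeros of $\zeta(s)$ enter. Let $\Theta$ be the supremum of their real parts.

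{\bf Theorem 2.} For $2\le R\le X$ we have
\begin{equation}\label{upper}
V(X,R)\ll RX^{2\Theta-1+\ve}.
\end{equation}
If $0<\theta<1$ is fixed and $R=X^\theta$, then as $X\to\infty$
\begin{equation}\label{omega}
V(X,R)=\Omega\left(R^{2\Theta+1-\ve}X^{-1}\right).
\end{equation}

{\bf Corollary 2.} RH holds if and only if, for every $\ve>0$, we have $V(X,R)\ll R^{1+\ve}$ uniformly for $2\le R\le X$.

Thus RH gives the exponent in (\ref{conj}) on average over translations, even when these are no longer than the domain itself. By (\ref{omega}), the formula of Corollary 1 can hold for $R=X^\theta$ only if $\Theta\le1/(2\theta)$. Extending it to any $\theta>4/7$ would therefore improve the bound $\Theta\le7/8$ announced in \cite{OA}. Our proofs do not use that bound.

We do not obtain an asymptotic formula for $R>X^{1/2}$, even under RH. However, the lower bound of order $R\log R$ persists without any hypothesis.

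{\bf Theorem 3.} As $R\to\infty$, uniformly for $X\ge R$, we have
$$V(X,R)\ge(C_\cD+o(1))\,R\log\min(R,X^{1/2}).$$

The reduction of the mean square of a M\"obius-weighted sum of error terms to a diagonal sum and a spacing problem is a known technique; see \cite{FZ} and \cite{GMRR}. Here one two-dimensional spacing estimate, Lemma 5.1, is applied twice. It counts close frequencies for divisors below $\sqrt{RX}$, and close lattice points for divisors above $\sqrt{RX}$.

{\bf Notations.} We write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-\xi\cdot x)dx$. The functions of M\"obius and Euler are $\mu$ and $\varphi$, and $M(y)=\sum_{d\le y}\mu(d)$. Under a summation sign, $d\sim D$ means $D<d\le2D$. The letters $a,a'$ stand for non-zero vectors of $\Z^2$, and $\sum^*_a$ is restricted by $\gcd(a_1,a_2,q)=1$. We put
$$\|f\|^2:=\frac1{4X^2}\int_{[-X,X]^2}|f(x)|^2dx .$$
The number $\ve>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\ve$ and $\cD$. Throughout, $2\le R\le X$.

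\section{An expression of $E(x;R)$}

Let $h(\xi):=\max_{y\in\cD}\xi\cdot y$ and $\Phi(\xi):=\int_{R\cD}e(\xi\cdot y)\,dy$.

{\bf Lemma 2.1.} For $R|\xi|\ge1/2$ we have
$$\Phi(\xi)=\frac{R^{1/2}}{2\pi|\xi|^{3/2}}\Big\{r(\xi)^{1/2}e\big(Rh(\xi)-\tfrac38\big)+r(-\xi)^{1/2}e\big(\tfrac38-Rh(-\xi)\big)+O\Big(\frac1{R|\xi|}\Big)\Big\}.$$

This is the formula of Herz \cite{He}; see also \cite[Section 7.7]{Ho}. It shows that for all $\xi\ne0$
\begin{equation}\label{Phi}
\Phi(\xi)\ll\min\left(R^2,\;R^{1/2}|\xi|^{-3/2}\right).
\end{equation}
For $d\ge1$ let $P_d(x):=\#(d\Z^2\cap(x+R\cD))-|\cD|R^2d^{-2}$. This function is periodic modulo $d\Z^2$. Its Fourier series
\begin{equation}\label{Pd}
P_d(x)=\frac1{d^2}\sum_a\Phi\Big(\frac ad\Big)e\Big(\frac{a\cdot x}d\Big)
\end{equation}
converges in $L^2$ on bounded sets.

Let $N_d(x)$ be the number of non-zero points of $d\Z^2$ in $x+R\cD$, and let $\chi$ be the characteristic function of $-R\cD$. Fix a power of two $Z$ with $2X\le Z\ll X$, such that $|v|\le Z$ whenever $v\in x+R\cD$ and $x\in[-X,X]^2$.

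{\bf Lemma 2.2.} For $x\in[-X,X]^2$ and $1\le y\le Z$ we have
$$E(x;R)=\sum_{d\le y}\mu(d)P_d(x)+\sum_{y<d\le Z}\mu(d)N_d(x)-M(y)\chi(x)-|\cD|R^2\sum_{d>y}\frac{\mu(d)}{d^2}.$$
\begin{proof}
The number of primitive points in $x+R\cD$ equals $\sum_{d\le Z}\mu(d)N_d(x)$. For $d\le y$ insert $N_d=P_d+|\cD|R^2d^{-2}-\chi$, and use $\sum_d\mu(d)d^{-2}=6/\pi^2$.
\end{proof}

Fix a Schwartz function $w$ on $\mathbb R^2$ such that $|w|\ge1$ on $[-1,1]^2$ and $\hat w$ is supported in $|\xi|\le1/2$. We need two standard mean value estimates.

{\bf Lemma 2.3.} Let $f(x)=\sum_jc_je(\xi_j\cdot x)$ be a finite sum. Then
\begin{equation}\label{mv1}
\|f\|^2\ll\sum_{|\xi_i-\xi_j|\le1/X}|c_ic_j|.
\end{equation}
If the $\xi_j$ are $\delta$-separated in the maximum norm and $\delta X\ge1/4$, then
\begin{equation}\label{mv2}
\|f\|^2=\Big(1+O\Big(\frac1{\delta X}\Big)\Big)\sum_j|c_j|^2 .
\end{equation}
\begin{proof}
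For (\ref{mv1}) expand $\int|w(x/X)f(x)|^2dx$. For (\ref{mv2}) let $S_+$ and $S_-$ be Selberg's majorant and minorant of $[-X,X]$ (see \cite{Va}). Their integrals are $2X\pm\delta^{-1}$, and their Fourier transforms vanish outside $(-\delta,\delta)$. The characteristic function of $[-X,X]^2$ lies between
$$S_+(x_1)S_-(x_2)+S_-(x_1)S_+(x_2)-S_+(x_1)S_+(x_2)\quad\text{and}\quad S_+(x_1)S_+(x_2).$$
When $|f|^2$ is integrated against either function, only the diagonal terms remain.
\end{proof}

\section{Proof of Theorem 1 (Beginning)}

Let $y_0$ and $y_1$ be the powers of two with $R\le y_0<2R$ and $\sqrt{RX}\le y_1<2\sqrt{RX}$. From now on $D$ runs over $1/2,1,2,4,\dots$. Put
$$E_1:=\sum_{d\le y_0}\mu(d)P_d,\qquad T_D:=\sum_{d\sim D}\mu(d)P_d,\qquad U_D:=\sum_{d\sim D}N_d .$$
Take $y=y_1$ in Lemma 2.2. The mean squares of the last two terms there are $O(y_1^2R^2/X^2)$ and $O(R^4/y_1^2)$, and both are $O(R^3/X)$. Hence
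\begin{equation}\label{split}
\|E-E_1\|\ll\sum_{y_0\le D<y_1}\|T_D\|+\sum_{y_1\le D<Z}\|U_D\|+(R^3/X)^{1/2}.
\end{equation}

Define
\begin{align*}
b(q)&:=\sum_{d\equiv0\,(\mathrm{mod}\,q)}\frac{\mu(d)}{d^2}=\frac{\mu(q)}{q^2}\prod_{p\nmid q}\Big(1-\frac1{p^2}\Big),\\
B(y)&:=\sum_{q\le y}b(q)^2\sideset{}{^*}\sum_a\Big|\Phi\Big(\frac aq\Big)\Big|^2 .
\end{align*}
Insert (\ref{Pd}) in $E_1$ and write each frequency in lowest terms. This gives
$$E_1(x)=\sum_{q\le y_0}b_0(q)\sideset{}{^*}\sum_a\Phi\Big(\frac aq\Big)e\Big(\frac{a\cdot x}q\Big),\qquad b_0(q)=b(q)+O\Big(\frac1{qR}\Big).$$
These frequencies are $y_0^{-2}$-separated, and $\sum_a|\Phi(a/q)|^2\ll Rq^3$ by (\ref{Phi}). We apply (\ref{mv2}) to finite partial sums and pass to the limit. For $R^2\le X$ we obtain
\begin{equation}\label{head}
\|E_1\|^2=\big(1+O(R^2/X)\big)\big(B(y_0)+O(R)\big).
\end{equation}
It remains to evaluate $B(y)$ and to bound $\|T_D\|$ and $\|U_D\|$.

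\section{Evaluation of $B(y)$}

{\bf Lemma 4.1.} If $1\le y\ll t$, then
$$\sum_{n\le y}\frac1ne\Big(\frac tn\Big)\ll(\log(t+2))^{2/3}.$$
\begin{proof}
This bound is classical. Let $N<N'\le2N$. For $2\le N\le t^{1/2}$, Vinogradov's method (see \cite[Theorem 8.25]{IK}) gives, with an absolute constant $c>0$,
$$\frac1N\sum_{N<n\le N'}e(t/n)\ll\exp\left(-c(\log N)^3(\log t)^{-2}\right).$$
For $N>t^{1/2}$ the second derivative test bounds the left side by $O((t/N^3)^{1/2}+(N/t)^{1/2})$. Now use partial summation and sum over the powers of two $N\le y$.
\end{proof}

{\bf Lemma 4.2.} For $1\le y\le2R$ we have
$$B(y)=C_\cD R\log y+O\left(R(\log R)^{2/3}\right).$$
\begin{proof}
Put $t_a:=R(h(a)+h(-a))$, so that $t_a\asymp R|a|$. For $q\le2R$, Lemma 2.1 gives
$$\Big|\Phi\Big(\frac aq\Big)\Big|^2=\frac{Rq^3}{4\pi^2|a|^3}\Big\{r(a)+r(-a)+2\sqrt{r(a)r(-a)}\,\Re\,e\Big(\frac{t_a}q-\frac34\Big)+O\Big(\frac qR\Big)\Big\}.$$
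The error term contributes $O(R)$ to $B(y)$.

Next consider the oscillating term. Let $g_a(q)=\zeta(2)^2q^4b(q)^2$ if $\gcd(a_1,a_2,q)=1$, and $g_a(q)=0$ otherwise. The function $k_a=g_a*\mu$ is multiplicative. We have $k_a(p)=-1$ if $p\mid\gcd(a_1,a_2)$, and $k_a(p)\ll p^{-2}$ for the other primes. Also $k_a(p^2)\ll1$, and $k_a(p^j)=0$ for $j\ge3$. Thus $\sum_m|k_a(m)|/m\ll|a|^\ve$. By Lemma 4.1,
$$\sum_{q\le y}\frac{g_a(q)}qe\Big(\frac{t_a}q\Big)=\sum_{m\le y}\frac{k_a(m)}m\sum_{n\le y/m}\frac1ne\Big(\frac{t_a}{mn}\Big)\ll|a|^{\ve}(\log R)^{2/3}.$$
Since $\sum_a|a|^{\ve-3}$ converges, this term contributes $O(R(\log R)^{2/3})$.

Finally, $r(a)$ depends only on the direction of $a$, so
$$\sideset{}{^*}\sum_a\frac{r(a)}{|a|^3}=\prod_{p\mid q}\Big(1-\frac1{p^3}\Big)\sum_a\frac{r(a)}{|a|^3}.$$
The terms $r(a)+r(-a)$ therefore contribute
$$\frac R{2\pi^2\zeta(2)^2}\sum_a\frac{r(a)}{|a|^3}\sum_{q\le y}\frac{g(q)}q,\qquad g(q):=\mu^2(q)\prod_{p\mid q}\frac{1-p^{-3}}{(1-p^{-2})^2}.$$
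For $k=g*\mu$ the series $\sum_m|k(m)|m^{-2/3}$ converges. Hence
$$\sum_{q\le y}\frac{g(q)}q=\log y\sum_m\frac{k(m)}m+O(1).$$
The lemma follows, because
$$\frac1{\zeta(2)^2}\sum_m\frac{k(m)}m=\prod_p\Big(1-\frac1p\Big)\Big(\Big(1-\frac1{p^2}\Big)^2+\frac1p-\frac1{p^4}\Big)=\mathfrak S .$$
\end{proof}

\section{Estimation of $T_D$ and $U_D$}

For $A\ge1$ and $H>0$, let $\cN(D,A,H)$ count the quadruples $(d,d',a,a')$ with
$$|da-d'a'|\le H,\qquad D<d,d'\le2D,\qquad 0<|a|,|a'|\le A .$$

{\bf Lemma 5.1.} We have
$$\cN(D,A,H)\ll DA^2+(DAH+A^2H^2)(DA)^\ve .$$
\begin{proof}
Put $z=da-d'a'$. We separate three cases.

Suppose $z=0$, and let $g=\gcd(d,d')$. Then $a=(d'/g)v$ and $a'=(d/g)v$, where $v\in\Z^2$ and $0<|v|\le Ag/D$. For each $g\le2D$ there are $O(D^2/g^2)$ pairs $(d,d')$ and $O(A^2g^2/D^2)$ vectors $v$. This case gives $O(DA^2)$.

Suppose $z\ne0$ and $a,a'$ are parallel. Write $a=ju$, $a'=j'u$ and $z=lu$ with $u$ primitive. For fixed $u$ there are $O(DAH|u|^{-2})$ triples $(d,j,l)$. The equation $d'j'=dj-l$, whose left side is non-zero, then leaves $O((DA)^\ve)$ pairs $(d',j')$. Summing over $0<|u|\le A$ gives $O(DAH(DA)^\ve)$.

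Suppose $a,a'$ are not parallel. Then
$$\det(a,z)=-d'\det(a,a')\ne0 .$$
There are $O(H^2)$ choices of $z\ne0$. Given $a$ and $z$, there are $O((DA)^\ve)$ choices of the divisor $d'$ of $\det(a,z)$. The congruence $da\equiv z\pmod{d'}$ determines $d$ modulo $d'/\gcd(a_1,a_2,d')$, so it leaves $O(\gcd(a_1,a_2))$ values of $d$. The vector $a'$ is then determined. Since $\sum_{|a|\le A}\gcd(a_1,a_2)\ll A^2\log2A$, this case gives $O(A^2H^2(DA)^\ve)$.
\end{proof}

{\bf Lemma 5.2.} We have
\begin{align*}
\|T_D\|^2&\ll\min(R,R^2/D)+R^3X^{\ve-1}&&(D<y_1),\\
\|U_D\|^2&\ll R^2/D+R^3X^{\ve-1}&&(y_1\le D<Z).
\end{align*}
\begin{proof}
For $A=1,2,4,\dots$ put
\begin{equation}\label{TDA}
T_{D,A}(x):=\sum_{A\le|a|<2A}\ \sum_{d\sim D}\frac{\mu(d)}{d^2}\Phi\Big(\frac ad\Big)e\Big(\frac{a\cdot x}d\Big),
\end{equation}
so that $\|T_D\|\le\sum_A\|T_{D,A}\|$. If $|a/d-a'/d'|\le1/X$, then $|d'a-da'|\le4D^2/X$. Thus (\ref{Phi}) and (\ref{mv1}) give
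$$\|T_{D,A}\|^2\ll\min\Big(\frac{R^4}{D^4},\frac R{DA^3}\Big)\,\cN\Big(D,2A,\frac{4D^2}X\Big).$$
Write $\lambda=AR/D$. By Lemma 5.1,
\begin{align*}
\|T_{D,A}\|^2\ll{}&\frac{R^2}D\min(\lambda^2,\lambda^{-1})\\
&+(DA)^\ve\Big\{\frac{R^3}X\min(\lambda,\lambda^{-2})+\frac{R^2D^2}{X^2}\min(\lambda^2,\lambda^{-1})\Big\}.
\end{align*}
We take square roots and sum over $A$, noting that $\lambda\ge R/D$. The series converge geometrically. As $D^2\ll RX$, the first assertion follows.

The function $U_D(x)$ counts pairs $(d,a)$ with $da\in x+R\cD$, and here $|a|\le Z/D$. Two points $da$ and $d'a'$ can lie in one translate only if $|da-d'a'|\le R\operatorname{diam}\cD$. They then do so for a set of $x$ of area $O(R^2)$. Hence
$$\|U_D\|^2\ll\frac{R^2}{X^2}\,\cN\Big(D,\frac ZD,R\operatorname{diam}\cD\Big)\ll\frac{R^2}D+X^\ve\Big(\frac{R^3}X+\frac{R^4}{D^2}\Big).$$
Since now $D^2\ge RX$, this proves the second assertion.
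\end{proof}

\section{Proof of Theorem 1 (Completion)}

Suppose first that $R\le X^{1/2-\ve}$. By (\ref{split}) and Lemma 5.2,
$$\|E-E_1\|\ll\sum_{D\ge y_0}RD^{-1/2}+(R^3X^{\ve-1})^{1/2}\log X\ll R^{1/2}.$$
By (\ref{head}) and Lemma 4.2,
$$\|E_1\|^2=C_\cD R\log R+O\left(R(\log R)^{2/3}\right).$$
The triangle inequality gives $\|E\|^2=\|E_1\|^2+O(R(\log R)^{1/2})$, which is sufficient.

Now suppose that $R>X^{1/2-\ve}$. We apply Lemma 5.2 also to $E_1=\sum_{D<y_0}T_D$, and get
$$\|E\|^2\ll(R+R^3X^{\ve-1})\log^2X\ll R^3X^{3\ve-1}.$$
The main term obeys the same bound in this range. Theorem 1 and Corollary 1 follow on changing $\ve$.

\section{Proof of Theorem 2}

We use Littlewood's estimate
\begin{equation}\label{Lit}
\sum_{d\le y}\mu(d)d^{it}\ll y^{\Theta+\ve}(1+|t|)^\ve .
\end{equation}
It follows by Perron's formula from the bound $1/\zeta(s)\ll(1+|\Im s|)^\ve$ for $\Re s\ge\Theta+\ve$. See \cite[Sections 14.2 and 14.25]{Ti}, where the argument for $\Theta=1/2$ applies to every $\Theta$.

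{\bf Lemma 7.1.} Let $G(v):=\sum_{d\sim D}\mu(d)d^{-2}e(v/d)$. For $L\ge D$ we have
$$\int_{-L}^L|G(v)|^2dv\ll L^{1+\ve}D^{2\Theta-4}.$$
\begin{proof}
For $|v|\le D$, partial summation and (\ref{Lit}) give $G(v)\ll D^{\Theta-2+\ve}$. By symmetry and dyadic subdivision it is enough to treat $[L,2L]$.

Put $T=L/D$ and $f(v)=\psi(v/T)e(v)$, where $\psi\in C_c^\infty(0,\infty)$ equals $1$ on $[1/2,2]$. On $[L,2L]$ we have $G(v)=\sum_{d\sim D}\mu(d)d^{-2}f(v/d)$. Let $\tilde f(s)=\int_0^\infty f(v)v^{s-1}dv$. Plancherel's theorem for the Mellin transform and (\ref{Lit}) give
\begin{align*}
\int_L^{2L}|G(v)|^2\frac{dv}v&\le\frac1{2\pi}\int_{\mathbb R}|\tilde f(it)|^2\Big|\sum_{d\sim D}\mu(d)d^{it-2}\Big|^2dt\\
&\ll L^\ve D^{2\Theta-4}\int_{\mathbb R}|\tilde f(it)|^2\Big(1+\frac{t^2}{T^2}\Big)dt .
\end{align*}
The last integral equals $2\pi\int_0^\infty(|f(v)|^2+T^{-2}|vf'(v)|^2)\,dv/v$, which is $O(1)$.
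\end{proof}

We now prove (\ref{upper}). Take $y=Z$ in Lemma 2.2. By (\ref{Lit}), the last two terms there have mean square
$$\ll R^2X^{2\Theta-2+\ve}+R^4X^{2\Theta-4+\ve}\ll RX^{2\Theta-1+\ve}.$$
For $d\le Z$, periodicity and Parseval's identity show that any part of (\ref{Pd}) with $|a|\ge X^2$ has norm $O((R/d)^{1/2}X^{-1})$. The sum of these norms over $d\le Z$ is $O(1)$. It therefore suffices to show, in the notation (\ref{TDA}), that
\begin{equation}\label{goal}
\|T_{D,A}\|^2\ll RD^{2\Theta-1}X^\ve\qquad(D<Z,\ A\le X^2).
\end{equation}

For $A\le|a|<2A$ put $u_a=a/|a|$ and
$$f_a(s):=\sum_{d\sim D}\frac{\mu(d)}{d^2}\Phi\Big(\frac ad\Big)e\Big(\frac{|a|s}d\Big)=\int_{R\cD}G\big(|a|(s+u_a\cdot y)\big)\,dy .$$
Then $T_{D,A}(x)=\sum_af_a(u_a\cdot x)$. The Fourier transform of $w(x/X)f_a(u_a\cdot x)$ is supported within distance $1/(2X)$ of the segment $\{a/t:D\le t\le2D\}$. If the supports belonging to $a$ and $a'$ meet, then $a'$ lies within distance $2D/X\ll1$ of the line $\mathbb Ra$. For each $a$ there are $O(A)$ such $a'$. Hence
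\begin{align}
\|T_{D,A}\|^2&\ll\frac A{X^2}\sum_{A\le|a|<2A}\int_{\mathbb R^2}|w(x/X)f_a(u_a\cdot x)|^2dx\nonumber\\
&\ll\frac AX\sum_{A\le|a|<2A}\int_{\mathbb R}\frac{|f_a(s)|^2}{(1+|s|/X)^3}\,ds .\label{orth}
\end{align}

Let $Y\ge X$, and put $G_1(s)=G(|a|s)\psi_1(s/Y^{1+\ve})$. Here $\psi_1\in C_c^\infty(\mathbb R)$ equals $1$ on a sufficiently large fixed interval about $0$. Since $R\le Y$, for $|s|\le Y$ we have
$$f_a(s)=\int_{R\cD}G_1(s+u_a\cdot y)\,dy .$$
The right side, as a function on $\mathbb R$, has Fourier transform $\Phi(\tau u_a)\hat G_1(\tau)$.

If $|\tau|\le A/(4D)$, then the distance from $\tau$ to every frequency $|a|/d$ is at least $A/(4D)\gg1/Y$. The rapid decay of $\hat\psi_1$ then gives $\hat G_1(\tau)\ll Y^{-100}$. For the other $\tau$ we have $|\Phi(\tau u_a)|^2\ll R(D/A)^3$ by (\ref{Phi}). Plancherel's theorem and Lemma 7.1 now yield
$$\int_{-Y}^Y|f_a(s)|^2ds\ll R\Big(\frac DA\Big)^3\int_{\mathbb R}|G_1(s)|^2ds+Y^{-100}\ll Y^{1+\ve}RA^{-3}D^{2\Theta-1}.$$
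We use this with $Y=X,2X,4X,\dots$ in (\ref{orth}). As there are $O(A^2)$ vectors $a$, we get (\ref{goal}), and so (\ref{upper}).

Next we prove (\ref{omega}). Here $X=R^{1/\theta}$, and $\ve$ is fixed. Suppose, to the contrary, that
\begin{equation}\label{contra}
V(X,R)\ll R^{2\Theta+1-\ve}X^{-1}
\end{equation}
for all large $R$. Choose a non-trivial zero $\rho$ of $\zeta(s)$ with $\Re\rho>\Theta-\ve/2$. Let $k\in C_c^\infty(-1,1)$ be non-negative with integral $1$, and put
$$K(t):=\int_\cD k(t-t_0-y_2)\,dy,\qquad\tilde K(s):=\int_0^\infty K(t)t^{s-1}dt .$$
The function $K\ge0$ is supported within a bounded distance of $t_0$. Fix $t_0$ so large that this support lies in $(1,\infty)$ and $\arg t^{\rho-2}$ varies on it by less than $1$. Then $\tilde K$ is entire and $\tilde K(\rho-1)\ne0$.

For large $R$ the function $W(x):=k(x_1/X)k(x_2/R-t_0)$ is supported in $[-X,X]^2$. By Cauchy's inequality,
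\begin{equation}\label{I}
I:=\int E(x;R)W(x)\,dx\ll X^{3/2}R^{1/2}V(X,R)^{1/2}.
\end{equation}
On the other hand, with $F(v):=\int_{R\cD}W(v-y)\,dy$, we have
$$I=\sum_{\gcd(m,n)=1}F(m,n)-\frac6{\pi^2}\int_{\mathbb R^2}F(v)\,dv .$$
Only $0<n\ll R$ occur here. The function $F(\cdot,n)$ is supported on an interval of length $O(X)$. Its integral is $XR^2K(n/R)$, and its $j$-th derivative is $O_j(R^2X^{-j})$. For $d\mid n$ we have $X/d\gg R^{1/\theta-1}$, so Poisson summation gives
$$\sum_{m\equiv0\,(\mathrm{mod}\,d)}F(m,n)=\frac{XR^2}dK\Big(\frac nR\Big)+O(R^{-10}).$$
Multiply by $\mu(d)$ and sum over $d\mid n$ and over $n$. We find that $I=XR^2S(R)+O(1)$, where
$$S(R):=\sum_{n\ge1}\frac{\varphi(n)}nK\Big(\frac nR\Big)-\frac6{\pi^2}\tilde K(1)R .$$
Thus (\ref{contra}) and (\ref{I}) imply $S(R)\ll R^{\Theta-1-\ve/2}$.

Choose $R_0>0$ so that the sum in $S(R)$ vanishes for $R\le R_0$. For $\Re s>1$,
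$$\int_{R_0}^\infty S(R)R^{-s-1}dR=\frac{\zeta(s)}{\zeta(s+1)}\tilde K(s)-\frac6{\pi^2}\tilde K(1)\frac{R_0^{1-s}}{s-1}.$$
The left side is holomorphic for $\Re s>\Theta-1-\ve/2$. The right side has a pole at $s=\rho-1$, since $\zeta(s)\ne0$ for $-1<\Re s<0$. This contradiction proves (\ref{omega}), and Theorem 2 follows.

To deduce Corollary 2, assume RH first. Then $V(X,R)\ll R^{1+\ve}$ follows from Theorem 1 if $R\le X^{1/3}$, and from (\ref{upper}) otherwise. Conversely, this bound and (\ref{omega}) give $2\Theta\le1/\theta$ for every $\theta<1$. Hence $\Theta=1/2$.

\section{Proof of Theorem 3}

Fix $A\ge1$ and $0<\eta<1/10$, and put $Y=\min(R,X^{1/2-\eta})$. In this section implied constants may depend on $A$ and $\eta$. Choose $\omega\in C_c^\infty((-1,1)^2)$ with $0\le\omega\le1$ and $\int\omega=4(1-\eta)$. Write
$$\langle f,g\rangle:=\frac1{4X^2}\int f(x)\overline{g(x)}\,\omega(x/X)\,dx,\qquad e_\xi(x):=e(\xi\cdot x).$$
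Let $\Xi$ be the set of all $\xi=a/q$ with $q\le Y$, $0<|a|\le A$ and $\gcd(a_1,a_2,q)=1$.

{\bf Lemma 8.1.} For $\xi=a/q\in\Xi$ we have
$$\langle E,e_\xi\rangle=(1-\eta)b(q)\Phi(\xi)+O\left(R^{1/2}q^{-1/2}X^{-\eta}\right).$$
\begin{proof}
Since $q^2\le X^{1-2\eta}$, it is enough to obtain the error term $O(R^{1/2}q^{3/2}X^{\eta-1})$. Put $\delta=X^{\eta/4-1}$. By (\ref{Phi}),
\begin{equation}\label{near}
\Phi(\xi')\ll R^{1/2}q^{3/2}\qquad(|\xi'-\xi|\le\delta).
\end{equation}
In what follows, the frequencies $\xi'$ with $|\xi'-\xi|>\delta$ contribute $O(X^{-10})$ in total, by the rapid decay of $\hat\omega$.

Take $y=Z$ in Lemma 2.2. The constant term is negligible because $|\xi|\ge X^{-1/2}$. By (\ref{near}),
$$M(Z)\langle\chi,e_\xi\rangle=\frac{M(Z)}4\int\Phi(\xi')\hat\omega(X(\xi-\xi'))\,d\xi'\ll R^{1/2}q^{3/2}X^{-1}.$$
What remains is
$$\frac14\sum_{d\le Z}\frac{\mu(d)}{d^2}\sum_{a'}\Phi\Big(\frac{a'}d\Big)\hat\omega\Big(X\Big(\xi-\frac{a'}d\Big)\Big).$$
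The terms with $a'/d=\xi$ give $(1-\eta)\Phi(\xi)\{b(q)+O(1/(qX))\}$.

Now count the pairs $(d,a')$ with $D<d\le2D$ and $0<|\xi-a'/d|\le\delta$. The vector $z=da-qa'$ satisfies $0<|z|\le2Dq\delta$. If such a pair exists, then $Dq\delta\ge1/2$, and so $D\gg q$. Choose $i$ with $a_i\ne0$. There are $O(Dq\delta)$ values of $z_i$. For each of them, the congruence $da_i\equiv z_i\pmod q$ leaves $O(D/q)$ values of $d$. For each $d$ there are $O((1+D\delta)^2)=O(X^{\eta/2})$ vectors $a'$.

The number of pairs is therefore $O(D^2X^{3\eta/4-1})$. Each contributes $O(D^{-2}R^{1/2}q^{3/2})$ by (\ref{near}). Summation over $D<Z$ proves the lemma.
\end{proof}

The set $\Xi$ has $O(X^{1/2})$ elements, which are $X^{2\eta-1}$-separated. Thus $\langle e_\xi,e_\xi\rangle=1-\eta$, while $\langle e_\xi,e_{\xi'}\rangle\ll X^{-10}$ for distinct $\xi,\xi'\in\Xi$. For large $X$ the Gram matrix of the $e_\xi$ has norm at most $1$. Bessel's inequality and Lemma 8.1 give
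$$V(X,R)\ge\sum_{\xi\in\Xi}|\langle E,e_\xi\rangle|^2=(1-\eta)^2\sum_{a/q\in\Xi}b(q)^2\Big|\Phi\Big(\frac aq\Big)\Big|^2+O(R).$$
By (\ref{Phi}), the last sum differs from $B(Y)$ by at most $cA^{-1}R\log2Y$, where $c$ depends only on $\cD$. Moreover
$$\log Y\ge(1-2\eta)\log\min(R,X^{1/2})\gg\log R .$$
Lemma 4.2 now shows that, for $A$ large,
$$V(X,R)\ge(1-\eta)^2(1-2\eta)\big(C_\cD-cA^{-1}+o(1)\big)R\log\min(R,X^{1/2}).$$
Letting $A\to\infty$ and $\eta\to0$ proves Theorem 3.

\end{document}
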